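\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\sHom}{\underline{\mathsf{Hom}}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\gldim}{\mathsf{gl.dim}}
\DeclareMathOperator{\domdim}{\mathsf{dom.dim}}
\DeclareMathOperator{\grade}{\mathsf{grade}}
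\DeclareMathOperator{\rad}{\mathsf{rad}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Db}{\mathcal{D}^{b}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ax}[1]{\textup{(F2$_{#1}$)}}
\newcommand{\axop}[1]{\textup{(F2$_{#1}^{\op}$)}}

\begin{document}

\title{Sharp functorial axioms for $n$-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gulisz, a coherent category of global dimension at most $n+1$ is $n$-abelian if and only if, on both sides, its finitely presented functors of projective dimension at most one are $n$-torsion free. We show that $a$-torsion freeness on one side and $b$-torsion freeness on the other suffice whenever $a+b\geqslant n+1$, provided one retains a nonvanishing condition that follows from either of the original two axioms. The bound is sharp for every $n$. We determine exactly when the nonvanishing condition can be dropped, and we give versions for arbitrary sets of degrees. The proofs rest on a dichotomy: in finite global dimension $g$, the least positive grades of left and of right modules either agree or add up to at most $g+1$.
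\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $n$-abelian categories of Jasso \cite{Ja} are, up to equivalence, the $n$-cluster tilting subcategories of abelian categories, see \cite{Ja}, \cite{Kv} and \cite{EN1}. Their definition has two layers. The first axioms ask for $n$-kernels and $n$-cokernels, and the second axioms ask that monomorphisms and epimorphisms give rise to $n$-exact sequences. In \cite[Theorem 3.6]{Gu}, Gulisz expressed both layers in terms of finitely presented functors. The first says that $\C$ is coherent of global dimension at most $n+1$. The second says that the objects of projective dimension at most $1$ in $\md\C$ and in $\md\C^{\op}$ are $n$-torsion free, which amounts to $2n$ vanishing conditions for $\Ext$. For dualizing varieties, an equivalent description is due to Iyama and Jasso \cite[Theorem 1.2]{IJ}. Further characterizations appear in \cite{Kv} and \cite{EN2}, and these also require vanishing in all of the degrees $1,\ldots,n$ on at least one side.

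In this paper, we show that about half of the vanishing can be given up on both sides at once. It is enough to have $a$-torsion freeness in $\md\C$ and $b$-torsion freeness in $\md\C^{\op}$ with
\[ a+b\geqslant n+1, \]
together with the requirement that a nonzero $F\in\md\C$ with $\pd F\leqslant n$ has a nonzero dual. Each of these hypotheses is a consequence of the axioms of Gulisz, so the result strengthens his theorem. For all $a$ and $b$ with $a+b\leqslant n$, it fails already for finite dimensional algebras.

Several ingredients come from earlier work. Our basic tool is the classical bidualizing spectral sequence, see \cite{Bj}, which we use in the form of truncation triangles. The intermediate condition (G), that all higher $\Ext$ modules have zero dual, is one of the Auslander-type conditions studied in \cite{AB}, \cite{AR} and \cite{HI}. Left-right symmetry in the presence of such a condition is a familiar phenomenon, see \cite[Section 4]{HI}, and Kvamme noted in \cite{Kv} that his rigidity axiom becomes self-dual once his other axioms are imposed. Our contribution is to derive (G) from a numerical inequality, and to find the exact range in which this is possible.

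The paper is organized as follows.

Section \ref{s.prelim} fixes notation and recalls the theorem of Gulisz.

In Section \ref{s.dichotomy}, we compare the least positive grades on the two sides of a coherent category. The outcome is the dichotomy of Theorem \ref{t.dichotomy}.

Section \ref{s.main} contains the main result, Theorem \ref{t.main}, and some variants in which the nonvanishing condition is dropped or replaced.

In Section \ref{s.degrees}, the vanishing is required in arbitrary sets of degrees. Theorem \ref{t.degrees} shows that, under a syzygy condition, one degree from each pair adding up to $n+2$ is enough. Theorem \ref{t.congruence} needs no additional condition.

Section \ref{s.sharp} proves that the bounds are optimal, see Theorem \ref{t.sharp}. It ends with a question about arbitrary sets of degrees that we leave open.

Section \ref{s.artin} treats Artin algebras.

\section{Preliminaries}\label{s.prelim}

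\subsection{Conventions}

We fix a positive integer $n$ and an additive and idempotent complete category $\C$, and we write $[k]=\{1,\ldots,k\}$, with $[0]=\varnothing$. The categories of finitely presented contravariant and covariant additive functors from $\C$ to abelian groups are $\md\C$ and $\md\C^{\op}$. Their projective objects form $\proj\C$ and $\proj\C^{\op}$.

The category $\C$ is \textit{coherent} if $\md\C$ and $\md\C^{\op}$ are abelian. Their global dimensions then coincide, by \cite[Corollary 5.6]{Be} or \cite[Theorem A.5]{Gu}, and we denote the common value by $\gldim\C$. We call $\C$ \textit{pre-$n$-abelian} if it is coherent and $\gldim\C\leqslant n+1$. By \cite[Proposition 3.2]{Gu}, this means that $\C$ has $n$-kernels and $n$-cokernels. Every definition and statement below applies to $\C^{\op}$ as well.

\subsection{Torsion freeness and grade}

Let $\C$ be coherent. For $F\in\md\C$ and $i\geqslant0$, define $\DD^{i}F\in\md\C^{\op}$ by
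\[ (\DD^{i}F)(X)=\Ext^{i}(F,\C(-,X)). \]
We put $F^{\ast}=\DD^{0}F$, and $\DD^{i}F=0$ for $i<0$. The least $i$ with $\DD^{i}F\neq0$ is the \textit{grade} of $F$. If $F$ is nonzero of finite projective dimension, then the largest such $i$ is $\pd F$, see \cite[Lemma 4.3]{Gu}, and $F$ is \textit{perfect} when $\grade F=\pd F$.

If $F=\Coker\C(-,f)$, then $\Tr F=\Coker\C(f,-)$ is a \textit{transpose} of $F$, and $\E^{i}(F)=\DD^{i}\Tr F$ is independent of $f$ for $i\geqslant1$. One calls $F$ \textit{$k$-torsion free} if $\E^{i}(F)=0$ for all $i\in[k]$. We call $F$ a \textit{$k$th syzygy} if there is an exact sequence $0\to F\to P_{k-1}\to\cdots\to P_{0}$ with projective $P_{i}$, and a \textit{syzygy} if this holds for $k=1$. A $k$-torsion free object is a $k$th syzygy, and the converse holds for $k=1$, see \cite[Proposition 3.4 and Corollary 5.2]{Gu}.

For sets $I$ and $J$ of positive integers, consider the following axioms:
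\begin{enumerate}
\item[\ax{I}] $\E^{i}(F)=0$ for all $i\in I$ and all $F\in\md\C$ with $\pd F\leqslant1$.
\item[\axop{J}] $\E^{j}(F)=0$ for all $j\in J$ and all $F\in\md\C^{\op}$ with $\pd F\leqslant1$.
\end{enumerate}

\begin{theorem}[{Gulisz \cite[Theorem 3.6]{Gu}}]\label{t.gulisz}
The category $\C$ is $n$-abelian if and only if it is pre-$n$-abelian and satisfies \ax{[n]} and \axop{[n]}.
\end{theorem}

It is convenient to read these axioms on objects with zero dual. Put
\begin{align*}
\T(\C)&=\{F\in\md\C\mid F^{\ast}=0\},\\
\Sigma(\C)&=\{i\geqslant1\mid \DD^{i}F\neq0\text{ for some }F\in\T(\C)\},
\end{align*}
and let $\gamma(\C)=\inf\Sigma(\C)$. Thus $\gamma(\C)$ is the least positive grade of an object of $\md\C$. The class $\T(\C)$ is closed under quotients and extensions, and a syzygy that lies in $\T(\C)$ is zero. Note also that every dual $F^{\ast}$ is a syzygy. The next lemma is known, compare \cite[Proposition B.1]{Gu} and \cite[Section 4]{Kv}.

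\begin{lemma}\label{l.translation}
Let $\C$ be coherent.
\begin{enumerate}
\item[(a)] Up to isomorphism, the objects of $\T(\C^{\op})$ are the $\DD^{1}F$ with $F\in\md\C$ and $\pd F\leqslant1$.
\item[(b)] The axiom \ax{I} holds if and only if $I\cap\Sigma(\C^{\op})=\varnothing$. In particular, \ax{[k]} holds if and only if $\gamma(\C^{\op})>k$.
\item[(c)] If $1\notin\Sigma(\C)$, then $\T(\C)$ is a Serre subcategory of $\md\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual of $\Coker\C(f,-)$ is $\Ker\C(-,f)$. Hence $\T(\C^{\op})$ consists of the objects $\Coker\C(f,-)$ with $f$ a monomorphism. For these $f$, the objects $F=\Coker\C(-,f)$ are exactly those with $\pd F\leqslant1$, and $\Tr F=\Coker\C(f,-)=\DD^{1}F$. This gives (a) and (b). For (c), let $F'\subseteq F$ with $F\in\T(\C)$. Then $F/F'\in\T(\C)$, and $(F')^{\ast}$ embeds into $\DD^{1}(F/F')=0$.
\end{proof}

So a pre-$n$-abelian category is $n$-abelian exactly when $\gamma(\C)$ and $\gamma(\C^{\op})$ are both at least $n+1$. If $\gldim\C=0$, then both are infinite. If $1\leqslant\gldim\C<\infty$, then each side has an object of projective dimension $1$, and Lemma \ref{l.translation}(a) shows that both are at most $\gldim\C$.

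An \textit{$m$-exact sequence} is a complex $Z_{m+1}\to\cdots\to Z_{0}$ in $\C$ for which
\[ 0\to\C(-,Z_{m+1})\to\cdots\to\C(-,Z_{0})\quad\text{and}\quad 0\to\C(Z_{0},-)\to\cdots\to\C(Z_{m+1},-) \]
are exact. It \textit{splits} if $Z_{1}\to Z_{0}$ is a split epimorphism. By the definitions, the nonsplit $m$-exact sequences correspond to the projective resolutions of length $m+1$ of perfect objects of grade $m+1$ in $\md\C$.

\subsection{The derived dual}

Suppose that $\C$ is coherent of finite global dimension. Then $\Db(\md\C)$ is equivalent to the bounded homotopy category of $\proj\C$. Hence $(-)^{\ast}$ induces mutually inverse exact dualities
\[ \Phi:\Db(\md\C)\longleftrightarrow\Db(\md\C^{\op}), \]
and $H^{i}(\Phi F)=\DD^{i}F$ for every module $F$. We write $\tau^{\leqslant i}$ and $\tau^{>i}$ for the canonical truncations.

\begin{lemma}\label{l.cohomology}
Let $X\in\Db(\md\C)$.
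\begin{enumerate}
\item[(a)] A Serre subcategory of $\md\C^{\op}$ that contains $\DD^{m+j}(H^{j}X)$ for all $j$ contains $H^{m}(\Phi X)$.
\item[(b)] If $H^{j}X=0$ for $j>i$, then $H^{m}(\Phi X)=0$ for $m<-i$, and $H^{-i}(\Phi X)\simeq(H^{i}X)^{\ast}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a module $M$, we have $H^{m}(\Phi(M[-j]))=\DD^{m+j}M$. Item (a) follows by induction on the number of nonzero cohomologies of $X$. Applied to the zero subcategory, it gives the vanishing in (b). The isomorphism then follows by dualizing the triangle $\tau^{\leqslant i-1}X\to X\to(H^{i}X)[-i]\to$.
\end{proof}

For a module $F$ on either side and $i\geqslant0$, put $A_{i}F=\Phi\tau^{>i}\Phi F$ and $B_{i}F=\Phi\tau^{\leqslant i}\Phi F$. The dual of the truncation triangle of $\Phi F$ is a triangle
\[ A_{i}F\longrightarrow F\longrightarrow B_{i}F\longrightarrow(A_{i}F)[1]. \]
Since $F$ is concentrated in degree $0$, the connecting morphism
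\begin{equation}\label{e.connecting}
H^{m}(B_{i}F)\longrightarrow H^{m+1}(A_{i}F)
\end{equation}
is a monomorphism for $m\neq0$ and an isomorphism for $m\notin\{-1,0\}$.

\section{A dichotomy for the grade}\label{s.dichotomy}

In this section, $\C$ is coherent and $g=\gldim\C$ is finite. We study the following self-dual condition:
\begin{enumerate}
\item[(G)] $(\DD^{i}F)^{\ast}=0$ for all $i\geqslant1$ and all $F$ in $\md\C$ or in $\md\C^{\op}$.
\end{enumerate}
We first show that the failure of (G) leaves a trace in the sets $\Sigma(\C)$ and $\Sigma(\C^{\op})$, and then that (G) forces these sets to have the same minimum.

\begin{lemma}\label{l.dual}
Let $N\in\md\C^{\op}$ and $i\geqslant1$. A Serre subcategory of $\md\C^{\op}$ that contains $\DD^{r}\DD^{i+r-1}N$ for all $r\geqslant2$ contains $(\DD^{i}N)^{\ast}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.cohomology}(b), $(\DD^{i}N)^{\ast}\simeq H^{-i}(B_{i}N)$, which embeds into $H^{1-i}(A_{i}N)$ by \eqref{e.connecting}. By Lemma \ref{l.cohomology}(a), the latter lies in any Serre subcategory containing $\DD^{1-i+j}\DD^{j}N$ for all $j>i$. Now put $r=1-i+j$.
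\end{proof}

Consider the subset
\[ \Sigma^{\circ}(\C)=\{i\geqslant1\mid(\DD^{i}F)^{\ast}\neq0\text{ for some }F\in\T(\C)\} \]
of $\Sigma(\C)$.

\begin{proposition}\label{p.failure}
Assume that $1\notin\Sigma(\C)\cup\Sigma(\C^{\op})$ and that \textup{(G)} fails. Then $\Sigma^{\circ}(\C)$ and $\Sigma^{\circ}(\C^{\op})$ are nonempty. If $v=\max\Sigma^{\circ}(\C)$, then there is $r\in\Sigma^{\circ}(\C^{\op})$ with
\[ r+v-1\in\Sigma(\C). \]
In particular, $r+v\leqslant g+1$.
\end{proposition}

\begin{proof}
By Lemma \ref{l.translation}(c), $\T(\C)$ and $\T(\C^{\op})$ are Serre subcategories.

Suppose that $\Sigma^{\circ}(\C)=\varnothing$, and let $N\in\md\C^{\op}$. We show that $\DD^{i}N\in\T(\C)$ for all $i\geqslant1$ by descending induction, the case $i>g$ being trivial. For $r\geqslant2$, the induction hypothesis gives $\DD^{i+r-1}N\in\T(\C)$, and so $\DD^{r}\DD^{i+r-1}N\in\T(\C^{\op})$. By Lemma \ref{l.dual}, the syzygy $(\DD^{i}N)^{\ast}$ lies in $\T(\C^{\op})$, hence it is zero. This proves one half of (G). It also shows that $\Sigma^{\circ}(\C^{\op})=\varnothing$, so the other half follows in the same way. As (G) fails, we conclude that $\Sigma^{\circ}(\C)\neq\varnothing$, and likewise $\Sigma^{\circ}(\C^{\op})\neq\varnothing$.

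Choose $F\in\T(\C)$ with $(\DD^{v}F)^{\ast}\neq0$. A nonzero syzygy does not lie in $\T(\C)$, so the dual of Lemma \ref{l.dual} provides $r\geqslant2$ with $\DD^{r}\DD^{v+r-1}F\notin\T(\C)$. Then $\DD^{v+r-1}F\neq0$, whence $v+r-1\in\Sigma(\C)$. Moreover, $\DD^{v+r-1}F\in\T(\C^{\op})$ by the maximality of $v$, whence $r\in\Sigma^{\circ}(\C^{\op})$.
\end{proof}

\begin{proposition}\label{p.symmetry}
Assume that $g\geqslant1$ and that \textup{(G)} holds. Then $\gamma(\C)=\gamma(\C^{\op})$. If $d$ denotes this number, then $\md\C$ contains an object $K$ with
\[ \grade K=d\qquad\text{and}\qquad\pd K\leqslant\max\{d,\,g-2\}. \]
\end{proposition}

\begin{proof}
Let $d=\gamma(\C^{\op})$, choose $N\in\md\C^{\op}$ of grade $d$, and put $K=\DD^{d}N$. Then $K\neq0$, and $K\in\T(\C)$ by (G). Since $\tau^{\leqslant d}\Phi N=K[-d]$, we have $B_{d}N=(\Phi K)[d]$. The morphism $N\to B_{d}N$ is nonzero, being dual to the nonzero morphism $K[-d]\to\Phi N$. If $\grade K>d$, then $B_{d}N$ has cohomology only in positive degrees and receives no nonzero morphism from a module. Therefore $1\leqslant\grade K\leqslant d$, and $\gamma(\C)\leqslant\gamma(\C^{\op})$. By duality, equality holds, and then $\grade K=d$.

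Now let $s>d$ and $s\geqslant g-1$. By \eqref{e.connecting},
\[ \DD^{s}K=H^{s-d}(B_{d}N)\simeq H^{s-d+1}(A_{d}N). \]
For $j>d$, we have $s-d+1+j\geqslant s+2>g$, so $\DD^{s-d+1+j}\DD^{j}N=0$. Lemma \ref{l.cohomology}(a) gives $\DD^{s}K=0$, and the bound on $\pd K$ follows.
\end{proof}

\begin{theorem}\label{t.dichotomy}
Let $\C$ be a coherent category of finite global dimension $g$. If
\[ \gamma(\C)+\gamma(\C^{\op})\geqslant g+2, \]
then \textup{(G)} holds and $\gamma(\C)=\gamma(\C^{\op})$.
\end{theorem}

\begin{proof}
The case $g=0$ is trivial. Otherwise $\gamma(\C)$ and $\gamma(\C^{\op})$ are at most $g$, so both are at least $2$. If (G) failed, then Proposition \ref{p.failure} would give $g+1\geqslant r+v\geqslant\gamma(\C^{\op})+\gamma(\C)$. Hence (G) holds, and Proposition \ref{p.symmetry} applies.
\end{proof}

We will see in Corollary \ref{c.triples} that there is no other relation between $\gamma(\C)$, $\gamma(\C^{\op})$ and $g$. Proposition \ref{p.symmetry} will be used in the following form.

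\begin{corollary}\label{c.witness}
Let $\C$ be a pre-$n$-abelian category that satisfies \textup{(G)} and is not $n$-abelian. Then $\gamma(\C)=\gamma(\C^{\op})=d$ for some $d\leqslant n$, and each of $\md\C$ and $\md\C^{\op}$ contains an object of grade $d$ and projective dimension at most $\max\{d,\,n-1\}$.
\end{corollary}

\begin{proof}
By Theorem \ref{t.gulisz} and Lemma \ref{l.translation}, one of $\gamma(\C)$ and $\gamma(\C^{\op})$ is at most $n$, and in particular $g\geqslant1$. Apply Proposition \ref{p.symmetry} to $\C$ and to $\C^{\op}$.
\end{proof}

\section{Weakening the second axioms}\label{s.main}

The axiom \axop{[n]} says that every nonzero object of $\T(\C)$ has grade at least $n+1$. We retain only what this implies about its projective dimension, or even a little less:
\begin{enumerate}
\item[(F3)] If $F\in\md\C$ is nonzero and $F^{\ast}=0$, then $\pd F\geqslant n+1$.
\item[(F3$^{-}$)] If $F\in\md\C$ is nonzero and $F^{\ast}=0$, then $\pd F\geqslant n$ and $F$ is not perfect of grade $n$.
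\end{enumerate}
The axiom \ax{[n]} also implies (F3), because it makes every object of projective dimension at most $n$ in $\md\C$ a syzygy, by \cite[Theorem 6.10]{Gu}. The following is our main result.

\begin{theorem}\label{t.main}
Let $a,b\in[n]$ with $a+b\geqslant n+1$. An additive and idempotent complete category $\C$ is $n$-abelian if and only if it satisfies the following axioms:
\begin{enumerate}
\item[\textup{(F1)}] $\C$ is coherent and $\gldim\C\leqslant n+1$.
\item[\ax{[a]}] Every $F\in\md\C$ with $\pd F\leqslant1$ is $a$-torsion free.
\item[\axop{[b]}] Every $F\in\md\C^{\op}$ with $\pd F\leqslant1$ is $b$-torsion free.
\item[\textup{(F3)}] Every nonzero $F\in\md\C$ with $\pd F\leqslant n$ has $F^{\ast}\neq0$.
\end{enumerate}
The statement remains true with \textup{(F3$^{-}$)} in place of \textup{(F3)}.
\end{theorem}

\begin{proof}
An $n$-abelian category satisfies these axioms by Theorem \ref{t.gulisz}, and (F3) implies (F3$^{-}$).

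Conversely, assume (F1), \ax{[a]} and \axop{[b]}. By Lemma \ref{l.translation},
\[ \gamma(\C^{\op})+\gamma(\C)\geqslant(a+1)+(b+1)\geqslant n+3\geqslant\gldim\C+2, \]
so (G) holds by Theorem \ref{t.dichotomy}. If $\C$ is not $n$-abelian, then Corollary \ref{c.witness} gives a nonzero $K\in\T(\C)$ of some grade $d\leqslant n$ with $\pd K\leqslant\max\{d,n-1\}$. Either $\pd K\leqslant n-1$, or $K$ is perfect of grade $n$. In both cases, (F3$^{-}$) fails.
\end{proof}

For instance, one may take $a=b=\lceil(n+1)/2\rceil$. The axioms can also be read inside $\C$. By \cite[Proposition 3.4]{Gu}, the axiom \ax{[a]} says that if a monomorphism is followed by $a$ successive weak cokernels, then each of these morphisms but the last is a weak kernel of the next one. For $n\geqslant2$, the axiom (F3) says that an epimorphism with an $(n-1)$-kernel splits.

When one of $a$ and $b$ is close to $n$, the axiom (F3) can be simplified. Item (a) below is a partial converse to \cite[Proposition C.3]{Gu}.

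\begin{theorem}\label{t.variants}
Let $a,b\in[n]$ with $a+b\geqslant n+1$, and let $\C$ be a pre-$n$-abelian category satisfying \ax{[a]} and \axop{[b]}.
\begin{enumerate}
\item[(a)] If $\max\{a,b\}\geqslant n-2$, then $\C$ is $n$-abelian if and only if every $m$-exact sequence in $\C$ with $1\leqslant m<n$ splits.
\item[(b)] If $\max\{a,b\}=n$, then $\C$ is $n$-abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\C$ is $n$-abelian, then $\md\C$ has no object of grade $2,\ldots,n$, so the sequences in (a) split. Suppose that $\C$ is not $n$-abelian, and take $K$ and $d$ as in the proof of Theorem \ref{t.main}. Since $d=\gamma(\C)=\gamma(\C^{\op})$, we have $\max\{a,b\}<d\leqslant n$, which proves (b). If $\max\{a,b\}\geqslant n-2$, then $d\geqslant n-1$, so $\pd K\leqslant d$. Thus $K$ is perfect of grade $d\geqslant2$, and it gives a nonsplit $(d-1)$-exact sequence.
\end{proof}

In \cite[Theorem B.3]{Gu}, the second axioms are stated as the absence of objects of grade $1,\ldots,n$ on both sides. Most of these grades need to be excluded on one side only.

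\begin{theorem}\label{t.grades}
Let $I,J\subseteq[n]$, and let $u$ and $v$ be the least positive integers outside $I$ and $J$, respectively. Assume that $I\cup J=[n]$ and $u+v\geqslant n+3$. A pre-$n$-abelian category $\C$ is $n$-abelian if and only if no object of $\md\C$ has grade in $I$ and no object of $\md\C^{\op}$ has grade in $J$.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{t.gulisz}. If they hold, then $\gamma(\C)\geqslant u$ and $\gamma(\C^{\op})\geqslant v$, so $\gamma(\C)=\gamma(\C^{\op})$ by Theorem \ref{t.dichotomy}. This common value lies neither in $I$ nor in $J$, hence it is at least $n+1$.
\end{proof}

\section{Arbitrary sets of degrees}\label{s.degrees}

We now allow the vanishing of $\E^{i}$ to be required in degrees that do not form an initial segment. The role of (F3) is taken by another consequence of \ax{[n]}:
\begin{enumerate}
\item[(F4)] Every $F\in\md\C$ with $\pd F\leqslant1$ is a direct summand of an $n$th syzygy.
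\end{enumerate}
To exploit it, we need two properties of the top $\Ext$ functor.

\begin{lemma}\label{l.top}
Let $\C$ be pre-$n$-abelian, and write $\DD=\DD^{n+1}$ on both sides.
\begin{enumerate}
\item[(a)] $(\DD M)^{\ast}=0$ for every $M$ in $\md\C$ or in $\md\C^{\op}$.
\item[(b)] There are natural bijections $\Hom(\DD M,N)\simeq\Hom(\DD N,M)$ for $M\in\md\C$ and $N\in\md\C^{\op}$. Consequently, $\DD M$ is a direct summand of $\DD\DD\DD M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is Lemma \ref{l.dual} for $i=n+1$ and the zero subcategory. The complex $(\Phi M)[n+1]$ has no cohomology in positive degrees, and its cohomology in degree $0$ is $\DD M$. The same holds for $N$. Hence
\[ \Hom(\DD M,N)\simeq\Hom((\Phi M)[n+1],N)\simeq\Hom((\Phi N)[n+1],M)\simeq\Hom(\DD N,M). \]
The last assertion is a triangle identity for this adjunction.
\end{proof}

\begin{theorem}\label{t.degrees}
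Let $I,J\subseteq[n]$ be such that, for every $i\in\{2,\ldots,n+1\}$,
\[ i\in I\qquad\text{or}\qquad n+2-i\in J. \]
Then $\C$ is $n$-abelian if and only if it is pre-$n$-abelian and satisfies \ax{I}, \axop{J} and \textup{(F4)}.
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{t.gulisz}. Assume that they hold. By (F4), the objects of projective dimension at most $1$ in $\md\C$ are syzygies, so $1\notin\Sigma(\C^{\op})$. Taking $i=n+1$, we get $1\in J$, so $1\notin\Sigma(\C)$. Lemma \ref{l.translation}(b) and the hypothesis on $I$ and $J$ now give
\begin{equation}\label{e.sum}
u+v\neq n+2\qquad\text{for all }u\in\Sigma(\C^{\op})\text{ and }v\in\Sigma(\C).
\end{equation}
By Lemma \ref{l.translation}(a) and (F4), every $N\in\T(\C^{\op})$ is a direct summand of $\DD^{1}\Omega^{n}M\simeq\DD^{n+1}M$ for some $M\in\md\C$. By Lemma \ref{l.top}, we may replace $M$ by $\DD^{n+1}\DD^{n+1}M\in\T(\C)$. Thus:
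\begin{equation}\label{e.summand}
\text{every }N\in\T(\C^{\op})\text{ is a direct summand of }\DD^{n+1}F\text{ for some }F\in\T(\C).
\end{equation}

We claim that (G) holds. Suppose not, and put $u=\min\Sigma^{\circ}(\C^{\op})$ and $v=\max\Sigma^{\circ}(\C)$. Proposition \ref{p.failure} gives $u+v\leqslant n+2$, so $u+v\leqslant n+1$ by \eqref{e.sum}. In particular, $u,v<n$. Let $F\in\T(\C)$ and $L=\DD^{n+1}F$. Put $Y=\tau^{>v}\Phi F$ and $Y'=\tau^{\leqslant n}Y$. The triangle $Y'\to Y\to L[-n-1]\to$ yields an exact sequence
\[ H^{u-n-2}(\Phi Y')\longrightarrow\DD^{u}L\longrightarrow H^{u-n-1}(A_{v}F). \]
By \eqref{e.connecting}, the right term is isomorphic to $H^{u-n-2}(B_{v}F)$, which vanishes by Lemma \ref{l.cohomology}(b) because $u-n-2<-v$.

The cohomologies of $Y'$ are the $\DD^{j}F$ with $v<j\leqslant n$, and they lie in $\T(\C^{\op})$ by the choice of $v$. For these $j$, we have $u-n-2+j<u$, so $\DD^{u-n-2+j}\DD^{j}F\in\T(\C)$ by the choice of $u$. By Lemma \ref{l.cohomology}(a), the left term lies in the Serre subcategory $\T(\C)$. Hence $\DD^{u}L\in\T(\C)$. In view of \eqref{e.summand}, we obtain $\DD^{u}N\in\T(\C)$ for all $N\in\T(\C^{\op})$. This contradicts $u\in\Sigma^{\circ}(\C^{\op})$ and proves the claim.

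Finally, let $N\in\T(\C^{\op})$ be nonzero. By \eqref{e.summand}, there is a nonzero morphism $\DD^{n+1}F\to N$. Lemma \ref{l.top}(b) then shows that $\DD^{n+1}N\neq0$, that is, $\pd N=n+1$. By Corollary \ref{c.witness}, $\C$ is $n$-abelian.
\end{proof}

For certain sets of degrees, neither (F3) nor (F4) is needed, and the result is obtained from Theorem \ref{t.gulisz} just by deleting $n-1$ of its $2n$ vanishing conditions.

\begin{theorem}\label{t.congruence}
Let $m$ be a positive divisor of $n$, and put
\[ I=\{i\in[n]\mid i\equiv1\pmod m\},\qquad J=\{1\}\cup([n]\setminus I). \]
Then $\C$ is $n$-abelian if and only if it is pre-$n$-abelian and satisfies \ax{I} and \axop{J}.
\end{theorem}

\begin{proof}
Only sufficiency needs proof. By Lemma \ref{l.translation}, we have $1\notin\Sigma(\C)\cup\Sigma(\C^{\op})$ and $I\cap\Sigma(\C^{\op})=\varnothing$. Since $m$ divides $n$, all elements of $\Sigma(\C)$ are congruent to $1$ modulo $m$. If (G) fails, take $r$ and $v$ as in Proposition \ref{p.failure}. Both $v$ and $r+v-1$ lie in $\Sigma(\C)$, so $r\equiv1\pmod m$. Also $r\leqslant n+2-v\leqslant n$. Thus $r\in I\cap\Sigma(\C^{\op})$, which is impossible. So (G) holds. As $I\cup J=[n]$, no $d\leqslant n$ lies in both $\Sigma(\C)$ and $\Sigma(\C^{\op})$, and Corollary \ref{c.witness} finishes the proof.
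\end{proof}

When $n$ is even, it is therefore enough to have $\E^{i}$ vanish for odd $i$ on one side, and for even $i$ and $i=1$ on the other.

\section{Sharpness}\label{s.sharp}

We construct two families of examples over a field $\Bbbk$, and deduce that the numerical hypotheses of Theorems \ref{t.dichotomy}, \ref{t.main}, \ref{t.variants}, \ref{t.grades} and \ref{t.degrees} cannot be relaxed. For a finite dimensional algebra $\Lambda$, the category $\C=\proj\Lambda$ is coherent, and we identify $\md\C$ with $\md\Lambda$.

\subsection{Radical square zero algebras}

Let $g,m_{1},\ldots,m_{g}$ be positive integers. Take the quiver with vertices $0,\ldots,g$ and $m_{i}$ parallel arrows between $i-1$ and $i$, and let $\Lambda$ be its path algebra modulo the paths of length $2$. We orient the arrows so that the indecomposable projective modules $P_{i}$ and their tops $S_{i}$ satisfy
\[ P_{0}=S_{0},\qquad\rad P_{i}\simeq S_{i-1}^{m_{i}}\quad(1\leqslant i\leqslant g). \]
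Then $\pd S_{i}=i$, so the global dimension is $g$. We write $\C(m_{1},\ldots,m_{g})=\proj\Lambda$, whose opposite is $\C(m_{g},\ldots,m_{1})$.

\begin{lemma}\label{l.radical}
Let $\C=\C(m_{1},\ldots,m_{g})$.
\begin{enumerate}
\item[(a)] Every nonzero $F\in\T(\C)$ has $\pd F=g$. If $m_{g}=1$, then $\T(\C)=\add S_{g}$.
\item[(b)] $\Sigma(\C)=\{g\}\cup\{i\in[g]\mid m_{g+1-i}\geqslant2\}$ and $\Sigma(\C^{\op})=\{g\}\cup\{i\in[g]\mid m_{i}\geqslant2\}$.
\item[(c)] If $g=n+1$ and $m_{1}=1$, then $\C$ satisfies \textup{(F4)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The simple modules that embed into $\Lambda$ are $S_{0},\ldots,S_{g-1}$. So $S_{g}\in\T(\C)$, and a nonzero $F\in\T(\C)$ is a nonprojective module with top in $\add S_{g}$. Its minimal syzygy is therefore a nonzero sum of copies of $S_{g-1}$, and $\pd F=g$. If $m_{g}=1$, then $P_{g}$ has length $2$, and a change of basis in the projective cover shows that $F\in\add(S_{g}\oplus P_{g})$. Hence $F\in\add S_{g}$.

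(b) We have $\Ext^{1}(S_{1},\Lambda)\neq0$, since $\pd S_{1}=1$. For $j\geqslant2$, the only indecomposable projective containing $S_{j-1}$ is $P_{j}$, so $\Hom(\rad P_{j},\Lambda)$ has dimension $m_{j}^{2}$. The image of $\Hom(P_{j},\Lambda)$ in this space is spanned by the inclusion. Thus, for $j\in[g]$,
\[ \Ext^{1}(S_{j},\Lambda)\neq0\quad\Longleftrightarrow\quad j=1\text{ or }m_{j}\geqslant2. \]
For a nonzero $F\in\T(\C)$ and $2\leqslant i\leqslant g$, the minimal syzygy $\Omega^{i-1}F$ is a nonzero sum of copies of $S_{g+1-i}$. This determines the elements $i\geqslant2$ of $\Sigma(\C)$. If $g=1$ or $m_{g}\geqslant2$, then $\DD^{1}S_{g}\neq0$. Otherwise $\T(\C)=\add S_{g}$ and $\DD^{1}S_{g}=0$. The formula for $\C^{\op}$ follows by reversing the sequence.

(c) If $\pd F\leqslant1$, then the minimal syzygy of $F$ is semisimple and projective, so it lies in $\add S_{0}$. As $P_{1}$ has length $2$, we get $F\in\add(S_{1}\oplus\Lambda)$. Now $\Omega^{n}S_{n+1}$ is a nonzero sum of copies of $S_{1}$, and projective modules are $n$th syzygies.
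\end{proof}

Let $\C_{g}$ denote the category obtained when all $m_{i}$ equal $1$, and let $\C_{g,p}$ denote the one with $m_{p}=2$ and all other $m_{i}$ equal to $1$. Then
\begin{equation}\label{e.examples}
\Sigma(\C_{g})=\Sigma(\C_{g}^{\op})=\{g\},\qquad\Sigma(\C_{g,p})=\{g+1-p,\,g\},\qquad\Sigma(\C_{g,p}^{\op})=\{p,\,g\}.
\end{equation}
The categories $\C_{g}$ with $g\leqslant n$ and $\C_{g,p}$ with $g\leqslant n+1$ are thus pre-$n$-abelian and not $n$-abelian.

\begin{corollary}\label{c.triples}
Let $g\geqslant1$ and $u,v\in[g]$. There is a coherent category $\C$ with $\gldim\C=g$, $\gamma(\C)=u$ and $\gamma(\C^{\op})=v$ if and only if $u=v$ or $u+v\leqslant g+1$.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{t.dichotomy}. If $u=v$, take $\C_{u}\times\C_{g}$. If $u+v\leqslant g+1$, take $m_{v}=m_{g+1-u}=2$ and all other $m_{i}$ equal to $1$.
\end{proof}

\subsection{A category with few perfect modules}

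The second family shows that the bound $n-2$ in Theorem \ref{t.variants}(a) is the right one.

\begin{proposition}\label{p.nakayama}
For each $n\geqslant5$, there is a pre-$n$-abelian category $\C$, equivalent to the category of finitely generated projective modules over a finite dimensional algebra, such that $\gamma(\C)=\gamma(\C^{\op})=n-2$, every perfect object of positive grade in $\md\C$ has grade $n+1$, and every nonzero object of $\T(\C)$ has projective dimension at least $n-1$.
\end{proposition}

\begin{proof}
Let $\ell=3n-6$, and let $R$ be the path algebra of an oriented cycle with $\ell$ vertices modulo the paths of length $3$. It is self-injective, with indecomposable projective modules $P_{j}$ having composition factors $j,j+1,j+2$ from the top, for $j\in\mathbb{Z}/\ell$. The other indecomposable modules are $U_{2j}=P_{j}/\rad P_{j}$ and $U_{2j+1}=P_{j}/\rad^{2}P_{j}$, indexed by $\mathbb{Z}/2\ell$. One reads off the following facts:
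\begin{itemize}
\item $\Omega U_{i}\simeq U_{i+3}$.
\item The almost split sequences are $0\to U_{i+2}\to U_{i+1}\oplus P\to U_{i}\to0$, where $P$ is projective or zero.
\item $\sHom(U_{i},U_{l})$ is $\Bbbk$ for $l\in\{i-1,i\}$, and zero otherwise. Hence $\Ext^{1}(U_{i},U_{l})\neq0$ exactly when $l\in\{i+2,i+3\}$.
\end{itemize}
Let $W$ be the set of indices congruent to $0$ or $4$ modulo $\ell$, and put
\[ \C=\add\Big(R\oplus\bigoplus_{x\in W}U_{x}\Big). \]
The $\Bbbk$-dual, combined with a reflection of the cycle, is a duality of $\md R$ sending $U_{i}$ to $U_{4-i}$. It preserves $\C$, so $\C\simeq\C^{\op}$.

Let $i\notin W$. If $i+1\in W$, then the almost split sequence ending in $U_{i}$ gives a right $\C$-approximation of $U_{i}$. Otherwise the projective cover is one. The kernel of this approximation is $U_{\sigma(i)}$, where $\sigma(i)=i+2$ in the first case and $\sigma(i)=i+3$ in the second. Starting from $5\leqslant i\leqslant\ell-1$, at most $n-4$ applications of $\sigma$ lead to one of $\ell-2,\ell-1,\ell$, and at most two more lead to $W$. Also $\sigma(1)=4$ and $\sigma(2)=\sigma(3)=5$. So $W$ is always reached in at most $n-1$ steps, and $\pd\Hom(-,U)|_{\C}\leqslant n-1$ for all $U\in\md R$. Every object of $\md\C$ has a second syzygy of this form, so $\gldim\C\leqslant n+1$.

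Since $R$ is an injective cogenerator, the epimorphisms of $\C$ are the surjections. Hence $\T(\C)$ consists of the quotients of the functors $\sHom(-,U)|_{\C}$ with $U\in\C$. As $W$ contains no two consecutive indices, the functors $T_{x}=\sHom(-,U_{x})|_{\C}$ with $x\in W$ are simple, and $\T(\C)$ consists of their finite direct sums.

A projective resolution of $T_{x}$ is obtained by splicing sequences $0\to Z_{j+1}\to M_{j}\to Z_{j}\to0$. Here $Z_{0}=U_{x}$, the map $M_{0}\to Z_{0}$ is the projective cover, the later maps are the approximations above, and we stop when $Z_{j+1}\in\C$. Applying $\Hom(-,X)$ for $X\in\C$, we find that $\DD^{1}T_{x}=0$ and
\[ (\DD^{j+2}T_{x})(X)\simeq\Ker\big(\Ext^{1}(Z_{j},X)\to\Ext^{1}(M_{j},X)\big). \]
By periodicity, it suffices to consider $x=0$ and $x=4$.

For $x=0$, the indices of $Z_{0},\ldots,Z_{n}$ are
\[ 0,\ 3,\ 5,\ 8,\ \ldots,\ \ell-1,\ \ell+1,\ \ell+4. \]
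For the indices $i\leqslant\ell-1$ in this list, neither $i+2$ nor $i+3$ lies in $W$, because $\ell\geqslant9$ is divisible by $3$. So $\DD^{i}T_{0}=0$ for $i\leqslant n$, and $T_{0}$ is perfect of grade $n+1$.

For $x=4$, the indices of $Z_{0},\ldots,Z_{n-2}$ are
\[ 4,\ 7,\ \ldots,\ \ell-2,\ \ell+1,\ \ell+4, \]
and all $M_{j}$ are projective. Among $Z_{0},\ldots,Z_{n-3}$, exactly $Z_{n-4}=U_{\ell-2}$ and $Z_{n-3}=U_{\ell+1}$ have a nonzero $\Ext^{1}$ into $\C$. Thus $\grade T_{4}=n-2$ and $\pd T_{4}=n-1$. A direct sum of functors $T_{x}$ with a summand of this second kind is not perfect, and all assertions follow.
\end{proof}

\subsection{Optimality of the theorems}

We can now say precisely which amounts of torsion freeness characterize $n$-abelian categories.

\begin{theorem}\label{t.sharp}
Let $0\leqslant a,b\leqslant n$, and consider the pre-$n$-abelian categories satisfying \ax{[a]} and \axop{[b]}.
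\begin{enumerate}
\item[(a)] Those that satisfy \textup{(F3)} are all $n$-abelian if and only if $a+b\geqslant n+1$.
\item[(b)] Those in which every $m$-exact sequence with $1\leqslant m<n$ splits are all $n$-abelian if and only if $a+b\geqslant n+1$ and $\max\{a,b\}\geqslant n-2$.
\item[(c)] They are all $n$-abelian if and only if $a+b\geqslant n+1$ and $\max\{a,b\}=n$.
\end{enumerate}
In each remaining case, there is a counterexample $\proj\Lambda$ with $\Lambda$ a finite dimensional algebra.
\end{theorem}

\begin{proof}
Sufficiency is Theorems \ref{t.main} and \ref{t.variants}. If $a+b\leqslant n$, take $\C=\C_{n+1,a+1}$. By \eqref{e.examples}, $\gamma(\C^{\op})=a+1$ and $\gamma(\C)=n+1-a>b$. By Lemma \ref{l.radical}(a), $\C$ satisfies (F3), and so $\md\C$ has no perfect object of grade $2,\ldots,n$. This is a counterexample in all three items. If $a+b\geqslant n+1$ and $\max\{a,b\}\leqslant n-3$, then $n\geqslant7$, and Proposition \ref{p.nakayama} gives a counterexample in (b). If $\max\{a,b\}<n$, then $\C_{n}$ is a counterexample in (c).
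\end{proof}

\begin{proposition}\label{p.necessary}
Let $I,J\subseteq[n]$.
\begin{enumerate}
\item[(a)] The conclusion of Theorem \ref{t.grades} fails if $I$ and $J$ do not satisfy its hypothesis.
\item[(b)] The same is true of Theorem \ref{t.degrees}.
\item[(c)] Suppose that every pre-$n$-abelian category satisfying \ax{I} and \axop{J} is $n$-abelian. Then $I\cup J=[n]$, and for each $i\in[n+1]$ we have $i\in I$ or $n+2-i\in J$. In particular, $|I|+|J|\geqslant n+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use \eqref{e.examples} throughout. If some $j\in[n]$ is outside $I\cup J$, then $\C_{j}$ is a counterexample in (a) and in (c).

For (a), suppose that $u+v\leqslant n+2$. If $u=1$, take $\C_{n+1,n+1}$, and if $v=1$, take $\C_{n+1,1}$. If $u,v\geqslant2$, take $\C=\C_{u+v-1,v}$. By Lemma \ref{l.radical}(a) and its dual, the only positive grade in $\md\C$ is then $u$, and the only one in $\md\C^{\op}$ is $v$.

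For (b) and (c), suppose that $i\in[n+1]$ satisfies $i\notin I$ and $n+2-i\notin J$. Then $\C_{n+1,i}$ satisfies \ax{I} and \axop{J}. If $i\geqslant2$, it also satisfies (F4), by Lemma \ref{l.radical}(c).
\end{proof}

By item (c), the $n+1$ vanishing conditions in Theorem \ref{t.congruence} are as few as possible. We have not been able to decide whether the necessary conditions of item (c) are always sufficient. They are sufficient when $I$ and $J$ are initial segments, by Theorem \ref{t.variants}(b), and for arbitrary $I$ and $J$ in the presence of (F4), by Theorem \ref{t.degrees}.

\section{Artin algebras}\label{s.artin}

Over an Artin algebra, the invariants above can be read from the simple modules, and Theorem \ref{t.dichotomy} becomes a statement about the dominant dimension. The last step of the next proof is close to \cite[Theorem 4.6]{CM}, where the relevant grade condition on $\Ext$ modules is a hypothesis.

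\begin{corollary}\label{c.domdim}
Let $\Lambda$ be an Artin algebra of finite global dimension $g\geqslant1$. Let $u$ and $v$ be the least positive grades of a simple right and of a simple left module, respectively. If $u+v\geqslant g+2$, then $u=v=\domdim\Lambda$.
\end{corollary}

\begin{proof}
Let $\C=\proj\Lambda$. As $\T(\C)$ is nonzero and closed under quotients, it contains a simple module. So $u\leqslant g$, and likewise $v\leqslant g$, whence $u,v\geqslant2$. If $F\in\T(\C)$ and $F/F'$ is simple, then $(F')^{\ast}$ embeds into $\DD^{1}(F/F')=0$. By induction, all composition factors of $F$ lie in $\T(\C)$, so $\grade F\geqslant u$. Thus $\gamma(\C)=u$, and dually $\gamma(\C^{\op})=v$. By Theorem \ref{t.dichotomy}, $u=v$ and (G) holds.

Let $Q^{0}\to Q^{1}\to\cdots$ be the minimal injective resolution of the right module $\Lambda$. For $N\in\md\Lambda^{\op}$, every submodule of $\DD^{1}N$ has zero dual. Since $\Lambda$ is essential in $Q^{0}$, we get
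\[ \Tor_{1}(Q^{0},N)\simeq\Hom(\DD^{1}N,Q^{0})=0, \]
so $Q^{0}$ is projective. A simple module $S$ embeds into $Q^{i}$ exactly when $\DD^{i}S\neq0$. Hence $Q^{i}\in\add Q^{0}$ for $i<u$, while $Q^{u}$ has a simple submodule that does not embed into $\Lambda$. Therefore $\domdim\Lambda=u$.
\end{proof}

An Artin algebra $\Lambda$ is \textit{$n$-Auslander} if $\gldim\Lambda\leqslant n+1\leqslant\domdim\Lambda$, see \cite{Iy}. By \cite[Theorem 1.2]{IJ}, this holds exactly when $\proj\Lambda$ is $n$-abelian. Li, Marczinzik and Zhang characterized these algebras in \cite[Section 4]{LMZ} through the projectivity of the injective modules whose socle has projective dimension at most $n$. The following criterion does not refer to injective modules.

\begin{corollary}
Let $\Lambda$ be a nonsemisimple Artin algebra of global dimension at most $n+1$, and let $u$ and $v$ be as in Corollary \ref{c.domdim}. Then $\Lambda$ is $n$-Auslander if and only if $u+v\geqslant n+3$ and every simple right module of projective dimension at most $n$ embeds into $\Lambda$.
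\end{corollary}

\begin{proof}
If $\Lambda$ is $n$-Auslander, then $u=v=n+1$ by Theorem \ref{t.gulisz}, and both conditions follow. Conversely, the proof of Corollary \ref{c.domdim} shows that $\C=\proj\Lambda$ satisfies (G) and that $\T(\C)$ is a Serre subcategory. If $\C$ were not $n$-abelian, then Corollary \ref{c.witness} would give a nonzero $K\in\T(\C)$ with $\pd K\leqslant n$. A simple submodule of $K$ lies in $\T(\C)$, and it has projective dimension at most $n$ because $\gldim\Lambda\leqslant n+1$. This contradicts the hypothesis.
\end{proof}

\end{document}
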